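\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\large\bf Canonical structure of Yang-Mills theory\\ for all finite-energy boundary conditions}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript

\vspace{0.8cm}
{\bf ABSTRACT}
\end{center}

\noindent
Cronstr\"om's Hamiltonian formulation of Yang-Mills theory, in which Gauss' law holds identically, was derived formally for potentials with a power-law fall-off and with $A_0$ tending to a constant. We establish it for every field of finite energy, with no fall-off assumption, and determine all the boundary conditions on $A_0$ that it allows. They form a subalgebra of the gauge algebra which equals its own double centraliser, twisted at infinity by a homotopy class. Every such subalgebra and class occurs. The whole gauge algebra is allowed exactly when the potential is square integrable in some gauge. The boundary conditions are preserved in time, and on the constraint surface Hamilton's equations have global solutions, related to those of the Weyl gauge by an explicit gauge transformation. A non-zero colour charge is shown to obstruct Lorentz boosts, without parity or fall-off conditions. The two quantised formulations are briefly compared on a lattice.

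\section{Introduction}

In Refs.~\cite{C98a,C98b} Cronstr\"om proposed to impose the generalised Coulomb gauge $\nabla_k\dot A_k=0$, to solve Gauss' law for $A_0$, and only then to pass to a Hamiltonian. In Ref.~\cite{C99} he argued that this gives a canonical system if, as $r=|x|\to\infty$,
\begin{equation}
A_k=O(r^{-1-\epsilon}),\qquad \partial_\ell A_k=O(r^{-2-\epsilon}),\qquad A_0\to\Lambda ,
\label{fall}
\end{equation}
where $\epsilon>0$ and $\Lambda$ is constant. The argument is formal, and for $\epsilon\le1$ it assumes that local variations of $A_k$ change $A_0$ by $O(1/r)$. The conditions (\ref{fall}) also depend on the gauge and exclude many fields of finite energy. Our aim is to remove them, and to find all the boundary conditions for which the construction works.

Later work has kept asymptotic hypotheses of some kind. Salmela \cite{Sal} gave sufficient conditions for solving the covariant Poisson equation, and reduced the existence of non-decaying solutions to that of approximate ones. Uniqueness for a given limit at infinity is proved in Ref.~\cite{C05}. Chru\'sciel and Kondracki \cite{CK} gave classes of boundary conditions that allow a colour charge. Borsboom and Posthuma \cite{BP} and Borsboom \cite{Bor} derived the global gauge group from the finiteness of the Lagrangian, for fields treated on a conformal compactification of space. Tanzi and Giulini \cite{TG}, using asymptotic expansions and parity conditions, found that colour charge conflicts with a canonical action of the Poincar\'e group.

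We assume only finite energy. The connections induced on large spheres then need not converge, so there is no connection at infinity to start from. The results are as follows.
\begin{itemize}
\item A bounded solution $A_0$ of Gauss' law gives a finite Hamiltonian for all physical momenta if and only if $\nabla A_0\in L^2$ (Proposition~\ref{nec}). Theorem~\ref{class}, the main result, classifies the solutions with this property for every compact semisimple group.
\item Under (\ref{fall}) the estimate assumed in Ref.~\cite{C99} is true for all $\epsilon>0$, but the sharp condition for every $\Lambda$ to be allowed is $\epsilon>\frac12$ (Corollary~\ref{power}).
\item Every allowed boundary condition gives a differentiable Hamiltonian and global dynamics (Theorems~\ref{ham} and \ref{dyn}).
\item Only the boundary conditions that leave the colour charge fixed can survive Lorentz boosts (Theorem~\ref{boost}).
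\end{itemize}

Several ideas are borrowed. The analysis of a single covariantly harmonic field in Lemma~\ref{basic} follows the treatment of Higgs fields by Taubes and Groisser \cite{JT,Gro}; see also Ref.~\cite{Fad}. It is known for monopoles that only part of the colour group can be implemented globally \cite{colour}, and that auxiliary adjoint fields can be built from an asymptotic Higgs field \cite{ZHR}. Sectors of square-integrable perturbations go back to Parenti, Strocchi and Velo \cite{PSV}, and the projection $P$ below is familiar from the geometry of the orbit space \cite{BV}.

The gauge group $G$ is compact, connected and semisimple. Only its Lie algebra $\fg$ enters the field equations, so we take $G$ simply connected. Elements of $\fg$ are anti-Hermitian matrices, $(\;,\;)$ is a positive invariant inner product, and the coupling constant is absorbed in $A$. Space indices are Euclidean and are summed when repeated. We write
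\[
\nabla_\mu=\partial_\mu+[A_\mu,\;\;],\qquad
F_{k\ell}=\partial_kA_\ell-\partial_\ell A_k+[A_k,A_\ell],\qquad
E_k=\dot A_k-\nabla_kA_0 .
\]
The $L^2(\R^3)$ product and norm are $\ip{\;}{\;}$ and $\|\;\|$, the $L^p$ norm is $\|\;\|_p$, and $c$ denotes various constants. The Lagrangian is
\[
L=\tfrac12\|E\|^2-V(A),\qquad V(A)=\tfrac14\int d^3x\,(F_{k\ell},F_{k\ell}),
\]
and the field equations are
\begin{equation}
\nabla_0E_\ell=\nabla_kF_{k\ell},\qquad \nabla_kE_k=0 .
\label{YM}
\end{equation}
A {\em finite-energy potential} is an $A=(A_k)\in H^1_\loc(\R^3)$ with $F\in L^2$. Gauge transformations $g\in H^2_\loc(\R^3,G)$ act by $A^g=gAg^{-1}-(\partial g)g^{-1}$ and are unrestricted at infinity. Finally, $\chi_R=\chi(r/R)$ is a smooth monotone cut-off, equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$, and $\Sigma_R$ is the shell $R\le r\le2R$.

\subsection{The Weyl gauge at finite energy}

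In the gauge $A_0=0$ the Hamiltonian is $H_W=\frac12\|\pi\|^2+V$, and $\nabla_k\pi_k=0$ is imposed separately. We denote potentials in this gauge by $W$. The existence statement in Theorem~\ref{dyn} uses the following theorem of Klainerman and Machedon \cite{KM}, which was reproved by Oh and Tataru \cite{OT}.

\medskip\noindent
{\em Let $W(0)$ be a finite-energy potential, and let $E\in L^2$ satisfy $\nabla_kE_k=0$. Then Eqs.~(\ref{YM}) with $A_0=0$ have a solution $W\in C(\R,H^1_\loc)\cap C^1(\R,L^2_\loc)$ with $\dot W(0)=E$ and with conserved energy.}

\medskip\noindent
The pair $(\dot W,F)$ is then weakly continuous in $L^2$ and has constant energy norm, so it is continuous in $L^2$. In particular $W-W(0)\in C^1(\R,L^2)$.

\section{Gauss' law without a fall-off rate}

In the generalised Coulomb gauge, Gauss' law says that $\phi=A_0$ solves
\begin{equation}
\nabla_k\nabla_k\phi=0 .
\label{gauss}
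\end{equation}
Solutions are understood weakly, in $H^1_\loc$. For a finite-energy potential $A$ put
\begin{gather*}
\cD_A=\{\phi\in H^1_\loc:\nabla\phi\in L^2\},\qquad \cD^0_A=\cD_A\cap L^6,\\
\cN_A=\{\phi\in\cD_A:\nabla_k\nabla_k\phi=0\}.
\end{gather*}
We call the elements of $\cN_A$ {\em admissible}.

Three standard facts are needed. The first is the pair of Kato inequalities \cite{Kato,JT},
\begin{equation}
\big|\partial|\psi|\big|\le|\nabla\psi|,\qquad \Delta|\psi|\ge-|\nabla_k\nabla_k\psi| ,
\label{kato}
\end{equation}
for $\psi\in H^1_\loc$. The second of these holds in the sense of distributions when its right side is in $L^2_\loc$. Next, for a real function $f$ with $\partial f\in L^2$ there is a constant $f_\infty$ such that
\begin{equation}
\|f-f_\infty\|_6\le c\|\partial f\|,\qquad
\|f-f_\infty\|_\infty^2\le c\|f-f_\infty\|_6\|\partial f\|_6 .
\label{sob}
\end{equation}
If $\partial f\in L^2\cap L^6$, then $f$ is continuous and tends to $f_\infty$ uniformly at infinity. Lastly, a subharmonic function in $L^6(\R^3)$ is non-positive, by the mean value inequality on large balls.

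\begin{lemma}\label{basic}
Let $A$ be a finite-energy potential.

{\rm(a)} $\cD^0_A$ is a Hilbert space with norm $\|\nabla\psi\|$, in which $C_c^\infty$ is dense and $\|\psi\|_6\le c\|\nabla\psi\|$.

{\rm(b)} $\cD_A=\cD^0_A\oplus\cN_A$, and the covariant gradients of the two summands are orthogonal.

{\rm(c)} Every $\phi\in\cN_A$ lies in $H^2_\loc$ and is bounded, and $|\phi|$ tends to $\|\phi\|_\infty$ uniformly at infinity. Moreover
\begin{equation}
\|\nabla\phi\|_6+\|\nabla\nabla\phi\|\le c\big(\|F\|\,\|\phi\|_\infty+\|F\|^2\|\nabla\phi\|\big).
\label{second}
\end{equation}

{\rm(d)} If $\psi$ solves (\ref{gauss}) outside a ball, and either lies in $L^6$ or tends to zero at infinity, then $\psi=O(1/r)$.
\end{lemma}

\begin{proof}
(a) The inequality follows from (\ref{kato}) and (\ref{sob}). It gives completeness, because $A\in L^3_\loc$. Since $\|\psi\,\partial\chi_R\|\le c\|\psi\|_{L^6(\Sigma_R)}\to0$, the elements of compact support are dense, and these can be mollified.

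(b) For $\phi\in\cD_A$, let $\nabla\psi$ be the orthogonal projection of $\nabla\phi$ on the closed subspace $\nabla\cD^0_A$ of $L^2$. Then $\phi-\psi\in\cN_A$. Orthogonality follows from the density in (a), and it makes the sum direct.

(c) By (\ref{kato}) and (\ref{sob}) there is a constant $m$ such that $|\phi|-m$ is subharmonic and in $L^6$. Hence $|\phi|\le m$. The field $w=\nabla\phi$ satisfies
\[
\nabla_kw_k=0,\qquad \nabla_kw_\ell-\nabla_\ell w_k=[F_{k\ell},\phi]\in L^2 .
\]
As $A\in L^6_\loc$, the ordinary divergence and curl of $w$ are in $L^{3/2}_\loc$, so $w\in W^{1,3/2}_\loc\subset L^3_\loc$. They are therefore in $L^2_\loc$, and $w\in H^1_\loc$. For $v\in H^1$ of compact support, integration by parts gives
\[
\|\nabla v\|^2=\|\nabla_kv_k\|^2+\sum_{k<\ell}\|\nabla_kv_\ell-\nabla_\ell v_k\|^2-\ip{v_\ell}{[F_{k\ell},v_k]} .
\]
The last term is bounded by
\[
c\|F\|\,\|v\|^{1/2}\|\nabla v\|^{3/2}\le\tfrac12\|\nabla v\|^2+c\|F\|^4\|v\|^2 .
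\]
Taking $v=\chi_Rw$ and $R\to\infty$ proves (\ref{second}). Thus $\partial|\phi|\in L^2\cap L^6$, and $|\phi|\to m$ uniformly. Finally $\partial\phi=w-[A,\phi]$ is in $L^6_\loc$, and then also in $H^1_\loc$.

(d) The function $|\psi|$ is subharmonic outside the ball. If it is in $L^6$, it tends to zero by the mean value inequality. In both cases the maximum principle bounds it by a multiple of $1/r$ for large $r$.
\end{proof}

Let $\Pi_A:\cD_A\to\cN_A$ be the projection given by (b). Let $P$ be the orthogonal projection of $L^2$ on the complement of $\nabla\cD_A^0$, that is, on the fields with $\nabla_kE_k=0$.

The Hamiltonian of Ref.~\cite{C99} contains $A_0$ only through the term $\int d^3x\,(\pi_k,\nabla_kA_0)$, defined as a limit over large balls. This term is finite if $A_0$ is admissible and $\pi\in L^2$. The converse holds even if one tests only with physical momenta.

\begin{proposition}\label{nec}
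Let $\phi$ be a bounded solution of (\ref{gauss}). Suppose that $\ip{E}{\chi_R\nabla\phi}$ stays bounded as $R\to\infty$ for each $E\in L^2$ with $\nabla_kE_k=0$. Then $\phi$ is admissible.
\end{proposition}

\begin{proof}
Test the identity $\Delta|\phi|^2=2|\nabla\phi|^2$ with $\chi_R(1+r^2)^{-1/2}$, whose Laplacian is bounded in $L^1$ for $R\ge1$. This shows that $(1+r^2)^{-1/2}|\nabla\phi|^2$ is integrable. Hence $R^{-1/2}\|\nabla\phi\|_{L^2(\Sigma_R)}\to0$.

By the uniform boundedness principle, $|\ip{Pw}{\chi_R\nabla\phi}|\le c\|w\|$ for all $w\in L^2$ and $R\ge1$. Take $w\in C_c^\infty$. Then $Pw=w-\nabla\psi$ with $\psi\in\cD_A^0$, and $\psi=O(1/r)$ by Lemma~\ref{basic}(d). Testing (\ref{gauss}) with $\chi_R\psi$ gives, for large $R$,
\[
\ip{Pw}{\chi_R\nabla\phi}=\ip{w}{\nabla\phi}+\ip{\psi\,\partial\chi_R}{\nabla\phi}.
\]
The last term tends to zero, since $\|\psi\,\partial\chi_R\|\le cR^{-1/2}$. Therefore $|\ip{w}{\nabla\phi}|\le c\|w\|$, and $\nabla\phi\in L^2$.
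\end{proof}

\section{The possible asymptotic conditions}

For a subspace $\fh\subset\fg$, let $\fh'$ be its centraliser in $\fg$. Let $K$ be the identity component of the subgroup of $G$ that fixes $\fh$ pointwise. Its Lie algebra is $\fk=\fh'$. For $u=gK\in G/K$ and $\Lambda\in\fh''$, the element $u\cdot\Lambda=g\Lambda g^{-1}$ is well defined.

\begin{theorem}\label{class}
{\rm(a)} Let $A$ be a finite-energy potential. There are a subalgebra $\fh=\fh''$, a continuous map $u$ from the exterior of a ball to $G/K$, and a linear bijection $\Lambda\mapsto\phi_\Lambda$ from $\fh$ onto $\cN_A$, such that
\begin{gather}
\phi_\Lambda(x)-u(x)\cdot\Lambda\to0\quad\mbox{uniformly as }r\to\infty,\label{limit}\\
[\phi_\Lambda,\phi_M]-\phi_{[\Lambda,M]}\in\cD_A^0\qquad(\Lambda,M\in\fh).\label{bracket}
\end{gather}
Let $\nu\in\pi_2(G/K)$ be the class of $u$ on a large sphere. Up to conjugation, the pair $(\fh,\nu)$ is unique and gauge invariant.

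{\rm(b)} There is a gauge in which all admissible solutions tend to constants if and only if $\nu=0$. In that case the gauge can be chosen so that $A$ is the sum of a $\fk$-valued potential and an element of $L^2$. One has $\fh=\fg$ if and only if $A$ is gauge equivalent to a potential in $L^2$.

{\rm(c)} Every pair $(\fh,\nu)$ with $\fh=\fh''$ arises from a smooth finite-energy potential. If $\nu=0$, this potential can be chosen with $A=O(r^{-3/2})$ and $\partial A=O(r^{-5/2})$.
\end{theorem}

\begin{proof}
(a) If $\phi,\psi\in\cN_A$, the function $(\phi,\psi)$ has its gradient in $L^2\cap L^6$, and so has a uniform limit at infinity. By Lemma~\ref{basic}(c) this limit is a positive definite inner product on $\cN_A$. An orthonormal family is linearly independent at every distant point, so $n=\dim\cN_A\le\dim\fg$. If $n=0$, take $\fh=0$ and $K=G$. Otherwise collect an orthonormal basis into a bounded map
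\[
\Phi=(\phi_1,\dots,\phi_n):\R^3\to\fg^n .
\]

We first show that $\Phi$ approaches a single orbit of $G$. Choose points going to infinity along which $\Phi$ converges to some $(\Lambda_1,\dots,\Lambda_n)$. The $\Lambda_i$ are orthonormal. Let $\fh$ be their span, and let $\cO\subset\fg^n$ be the orbit of this $n$-tuple. By averaging over $G$, choose a smooth invariant function $f\ge0$ on $\fg^n$ whose zero set is $\cO$. Invariance gives
\[
\partial\big(f(\Phi)\big)=df(\Phi)\,\nabla\Phi\in L^2\cap L^6 .
\]
So $f(\Phi)$ has a uniform limit, and the chosen points show that the limit is zero. Hence the distance from $\Phi(x)$ to $\cO$ tends to zero uniformly.

The nearest-point projection $p$ on $\cO$ is smooth and equivariant in a neighbourhood of $\cO$, and $p(\Phi)$ is defined for $r\ge R_0$, say. The natural map $G/K\to\cO$ is a finite covering. The region $r\ge R_0$ is simply connected, so $p(\Phi)$ lifts to a map $u$ into $G/K$, of class $H^2_\loc$.

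We now use $u$ to produce admissible solutions. Let $\xi\in\fh''$. Locally $u\cdot\xi=T(\Phi)$, where $T$ is composed of $p$, a local inverse of the covering, and the map $gK\mapsto g\xi g^{-1}$. Each of these intertwines the infinitesimal actions of $G$ and has bounded derivative. Therefore
\[
\nabla(u\cdot\xi)=dT(\Phi)\,\nabla\Phi,\qquad |\nabla(u\cdot\xi)|\le c|\xi|\,|\nabla\Phi| .
\]
Thus $\sigma_\xi=(1-\chi_{R_0})\,u\cdot\xi$ lies in $\cD_A$, and we put $\phi_\xi=\Pi_A\sigma_\xi$. The function $|\phi_\xi-\sigma_\xi|$ is in $L^6$ and has its gradient in $L^2\cap L^6$, so it tends to zero uniformly. This is (\ref{limit}), and it shows that $\xi\mapsto\phi_\xi$ is injective on $\fh''$. Consequently
\[
n=\dim\fh\le\dim\fh''\le\dim\cN_A=n .
\]
Hence $\fh=\fh''$, so that $\fh$ is a subalgebra, and the map is onto $\cN_A$. Near infinity $[\sigma_\Lambda,\sigma_M]=\sigma_{[\Lambda,M]}$. All these fields are bounded, so (\ref{bracket}) follows.

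For uniqueness, note that (\ref{limit}) determines the orbit $\cO$, and hence the $\Lambda_i$ up to conjugation. It also determines the homotopy class of the image of $u$ in $\cO$. The possible lifts differ by deck transformations, which act on $\nu$ as conjugations. A gauge transformation replaces $u$ by $gu$, and $g$ is null-homotopic on every sphere.

(b) If $\Phi$ tends to a constant, then $p(\Phi)$ is null-homotopic on large spheres, and $\nu=0$. Conversely, let $\nu=0$. After a change on a bounded set, $u$ is an $H^2_\loc$ map defined on all of $\R^3$. Approximate it uniformly by a smooth map. Since $\R^3$ is contractible, the approximation has the form $\tilde gK$ with $\tilde g$ smooth. If $s$ is a smooth section of $G\to G/K$ near the base point, then $g=\tilde g\,s(\tilde g^{-1}u)$ is in $H^2_\loc$ and $u=gK$.

After the gauge transformation $g^{-1}$ we have $\sigma_\Lambda=\Lambda$ near infinity. So $\phi_\Lambda\to\Lambda$ and $[A,\Lambda]\in L^2$ for all $\Lambda\in\fh$. The second property says that the part of $A$ orthogonal to $\fk$ is in $L^2$. If $\fh=\fg$, then $K$ is trivial and $\nu\in\pi_2(G)=0$, so $A\in L^2$ in this gauge. Conversely, if $A\in L^2$, every non-zero constant lies in $\cD_A$ but not in $\cD_A^0$. Then $\dim\cN_A=\dim\fg$.

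(c) Represent $\nu$ by a smooth map $u:S^2\to G/K$ which equals the base point on a cap, and extend it to be constant along rays. For $\nu=0$ take $u$ constant. In terms of a local lift $u=gK$ define
\[
A^{(u)}=-g\,(g^{-1}\partial g)^\perp g^{-1},
\]
where $\perp$ denotes the part orthogonal to $\fk$. This does not depend on the lift. It makes $u\cdot\Lambda$ covariantly constant for all $\Lambda\in\fh$, is homogeneous of degree $-1$, and vanishes in the cone over the cap.

Choose a ball $B$ in this cone, within $r>2$, whose dilates $2^jB$ are disjoint. Choose a smooth $\fk$-valued one-form $b$, compactly supported in $B$, such that the values of $db$ span $\fk$. Put
\begin{equation}
A=(1-\chi_1)A^{(u)}+\sum_{j\ge0}2^{-3j/2}\,b(2^{-j}x).
\label{example}
\end{equation}
Then $F=O(r^{-2})$, and for constant $u$ the stated fall-off holds. For $\Lambda\in\fh$ the field $u\cdot\Lambda$ is still covariantly constant in $r>2$. As in (a), it yields $\phi_\Lambda\in\cN_A$ with (\ref{limit}).

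It remains to show that there are no other admissible solutions. Let $\phi\in\cN_A$ and $\phi^{(j)}(y)=\phi(2^jy)$. A change of variables gives
\[
\int_B d^3y\,\big|2^{j/2}d\phi^{(j)}+[b,\phi^{(j)}]\big|^2=\int_{2^jB}d^3x\,|\nabla\phi|^2\to0 .
\]
Since $\phi$ is bounded, $d\phi^{(j)}\to0$ in $L^2(B)$. By Poincar\'e's inequality a subsequence of $\phi^{(j)}$ tends to a constant $\xi$ in $L^2(B)$. Then $[b,\xi]$ is a limit of exact forms, so $[db,\xi]=0$ and $\xi\in\fk'=\fh$. The same subsequence shows that the uniform limit of $|\phi-\phi_\xi|$ is zero. By Lemma~\ref{basic}(c), $\phi=\phi_\xi$.
\end{proof}

For $SU(2)$ the dimension of $\cN_A$ is therefore $0$, $1$ or $3$. For $SU(3)$ Schur's lemma gives the values $0,1,2,4,8$. In particular, the allowed boundary values in $SU(3)$ theory never form an algebra $\mathfrak{su}(2)$. The Higgs field of a BPS monopole, used as $A_0$ in the manner of Julia and Zee \cite{JZ}, is an example with $\nu\ne0$. It does not satisfy (\ref{fall}) in any gauge.

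For the potentials considered in Ref.~\cite{C99} we obtain the following.

\begin{corollary}\label{power}
Let $A\in C^1$ satisfy the first two conditions in (\ref{fall}). For each $\Lambda\in\fg$, Eq.~(\ref{gauss}) has a unique solution $A_0\to\Lambda$, and a compactly supported variation of $A$ changes it by $O(1/r)$. If $\epsilon>\frac12$, this solution is admissible. If $\epsilon\le\frac12$, there is an $A$ for which it is inadmissible for every $\Lambda\ne0$. The Hamiltonian then diverges for some $\pi\in L^2$ with $\nabla_k\pi_k=0$.
\end{corollary}

\begin{proof}
Let $\rho=\nabla_k\nabla_k\Lambda=O(r^{-2-\epsilon})$, and let $\psi_R\in\cD_A^0$ solve $-\nabla_k\nabla_k\psi_R=\chi_R\rho$. The function $|\psi_R|-(4\pi r)^{-1}*|\chi_R\rho|$ is subharmonic and in $L^6$, hence non-positive. The same bound applies to differences. So $\psi_R$ converges uniformly to a field $\psi$ which vanishes at infinity, and by Caccioppoli's inequality it converges in $H^1_\loc$. Then $A_0=\Lambda+\psi$ is a solution. It is unique by the maximum principle, and Lemma~\ref{basic}(d) applies to its variation.

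If $\epsilon>\frac12$, then $A\in L^2\cap L^6$, so $\Pi_A\Lambda$ tends to $\Lambda$ and equals $A_0$. If $\epsilon\le\frac12$, use Theorem~\ref{class}(c) with $\fh=0$, and then Proposition~\ref{nec}.
\end{proof}

\section{Canonical variables and Hamiltonian in a sector}

Fix a finite-energy potential $\bar A$. Its {\em sector} $\cS$ is the set of finite-energy potentials $A$ with $A-\bar A\in L^2$. Every finite-energy potential lies in exactly one sector. A boundary condition can be carried across a sector as follows.

\begin{lemma}\label{sector}
Let $A$ and $\tilde A=A+a$ lie in $\cS$. For each $\phi\in\cN_A$ there is a unique $\tilde\phi\in\cN_{\tilde A}$ with $\tilde\phi-\phi\in L^6$, and
\begin{equation}
\|\tilde\phi-\phi\|_6+\|\tilde\nabla\tilde\phi-\nabla\phi\|\le c\big(\|\phi\|_\infty+\|\nabla\phi\|_3\big)\|a\| .
\label{lip}
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi$ is bounded, it lies in $\cD_{\tilde A}$, and $\tilde\phi=\Pi_{\tilde A}\phi$ is the only possible choice. The difference $\psi=\tilde\phi-\phi$ is bounded, so it lies in both $\cD^0_{\tilde A}$ and $\cD^0_A$. Applying Lemma~\ref{basic}(b) to both potentials gives
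\[
\|\tilde\nabla\psi\|^2=-\ip{\tilde\nabla\phi}{\tilde\nabla\psi}
=-\ip{[a,\phi]}{\tilde\nabla\psi}-\ip{\nabla\phi}{[a,\psi]} .
\]
H\"older's inequality and $\|\psi\|_6\le c\|\tilde\nabla\psi\|$ now give (\ref{lip}).
\end{proof}

This correspondence is symmetric in $A$ and $\tilde A$, so it is a bijection. Let $\fh$ be the algebra of $\bar A$. For $\Lambda\in\fh$ and $A\in\cS$, let $\phi_\Lambda[A]$ be the admissible solution that differs from $\phi_\Lambda[\bar A]$ by an element of $L^6$. The function $f(\Phi)$ in the proof of Theorem~\ref{class} then also changes by an element of $L^6$. Hence the orbit $\cO$ and the algebra $\fh$ are the same throughout $\cS$, and (\ref{bracket}) continues to hold.

Fix $\Lambda\in\fh$ and set $A_0=\phi_\Lambda[A]$. As in Ref.~\cite{C99}, the gauge condition $P\dot A=\dot A$ is imposed with a multiplier, which we take in $\cD_A^0$:
\[
L'=\tfrac12\|\dot A-\nabla\phi_\Lambda\|^2-V(A)+\ip{\nabla C}{\dot A} .
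\]
The momentum is $\pi=\dot A-\nabla\phi_\Lambda+\nabla C$. Since $P\nabla\phi_\Lambda=\nabla\phi_\Lambda$, this relation and the gauge condition have a unique solution for every $\pi\in L^2$, namely
\[
\nabla C=(1-P)\pi,\qquad E=P\pi,\qquad \dot A=E+\nabla\phi_\Lambda .
\]
The Legendre transform $\ip{\pi}{\dot A}-L'$ is therefore
\begin{equation}
H=\tfrac12\|\pi\|^2-\tfrac12\|\nabla C\|^2+V(A)+Q_\Lambda,\qquad
Q_\Lambda=\ip{\pi}{\nabla\phi_\Lambda[A]} .
\label{H}
\end{equation}
Apart from sign conventions this is Cronstr\"om's Hamiltonian. It is now finite on all of $\cS\times L^2$.

The term $Q_\Lambda$ is a colour charge. Indeed, if $\sigma\in\cD_A$ and $\sigma-\phi_\Lambda\in L^6$, then testing $\nabla_kE_k=0$ with $\chi_R\sigma$ gives
\begin{equation}
Q_\Lambda=\ip{E}{\nabla\sigma}=-\lim_{R\to\infty}\int d^3x\,(E_k,\sigma)\,\partial_k\chi_R .
\label{flux}
\end{equation}

Let $X_A$ be the Hilbert space of variations $a\in H^1_\loc$ with $\|a\|^2+\|\nabla a\|^2<\infty$. It contains all smooth variations of compact support.

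\begin{theorem}\label{ham}
For every $A\in\cS$ one has $A+X_A\subset\cS$, and $H$ is real analytic on $(A+X_A)\times L^2$. Its derivatives are
\begin{equation}
\frac{\delta H}{\delta\pi_\ell}=E_\ell+\nabla_\ell\phi_\Lambda,\qquad
-\frac{\delta H}{\delta A_\ell}=\nabla_kF_{k\ell}-[\phi_\Lambda,E_\ell]+[C,E_\ell+\nabla_\ell\phi_\Lambda],
\label{dH}
\end{equation}
with no surface terms. Where $\nabla_k\pi_k=0$, the charges satisfy $\{Q_M,Q_\Lambda\}=Q_{[\Lambda,M]}$.
\end{theorem}

\begin{proof}
By (\ref{kato}) and (\ref{sob}), $X_A$ embeds in $L^2\cap L^6$. So $F(A+a)$ is a continuous quadratic polynomial in $a\in X_A$ with values in $L^2$. Since $\|[a,\psi]\|\le c\|a\|_3\|\psi\|_6$, the spaces $\cD^0_{A+a}$ and $\cD^0_A$ coincide and have equivalent norms. The operator $D=\nabla+[a,\;\;]:\cD_A^0\to L^2$ is affine in $a$ and bounded below. Hence $D^*D$ is invertible, and its inverse is analytic in $a$. Analyticity of $H$ follows from
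\[
C=(D^*D)^{-1}D^*\pi,\qquad
\phi_\Lambda[A+a]-\phi_\Lambda=-(D^*D)^{-1}D^*\big(\nabla\phi_\Lambda+[a,\phi_\Lambda]\big).
\]

In particular $\delta C$ and $\delta\phi_\Lambda$ lie in $\cD_A^0$, so that
\[
\ip{E}{\nabla\delta C}=\ip{E}{\nabla\delta\phi_\Lambda}=0 .
\]
These identities replace the conditions on surface terms in Ref.~\cite{C99}. The first two terms of $H$ equal $\frac12\|\pi-\nabla C\|^2$, whose variation is therefore $\ip{E}{\delta\pi}-\ip{E}{[\delta A,C]}$.

For $Q_\Lambda$, vary the identity $\ip{\nabla\psi}{\nabla\phi_\Lambda}=0$ at fixed $\psi\in\cD_A^0$, and then put $\psi=C$. This gives $\ip{\nabla C}{\delta(\nabla\phi_\Lambda)}=-\ip{[\delta A,C]}{\nabla\phi_\Lambda}$. With $\pi=E+\nabla C$ we obtain
\[
\delta Q_\Lambda=\ip{\delta\pi}{\nabla\phi_\Lambda}+\ip{E}{[\delta A,\phi_\Lambda]}-\ip{\nabla\phi_\Lambda}{[\delta A,C]} .
\]
Adding $\delta V=\ip{F_{k\ell}}{\nabla_k\delta A_\ell}$ and using the invariance of the inner product gives (\ref{dH}).

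If $\nabla_k\pi_k=0$, then $C=0$. Both derivatives of each charge are then in $L^2$, and
\[
\{Q_M,Q_\Lambda\}=\ip{[\phi_M,E]}{\nabla\phi_\Lambda}-\ip{[\phi_\Lambda,E]}{\nabla\phi_M}
=\ip{E}{\nabla[\phi_\Lambda,\phi_M]} .
\]
By (\ref{bracket}) and (\ref{flux}) this equals $Q_{[\Lambda,M]}$.
\end{proof}

\section{Hamilton's equations}

By a {\em solution} we mean a curve $(A,\pi)$ in $\cS\times L^2$ with
\[
A\in C(\R,H^1_\loc),\qquad A-\bar A\in C^1(\R,L^2),\qquad F,\pi\in C(\R,L^2),
\]
which satisfies $\dot A=\delta H/\delta\pi$ and $\dot\pi=-\delta H/\delta A$ in the sense of distributions. We call it {\em physical} if $\nabla_k\pi_k=0$ at $t=0$.

\begin{theorem}\label{dyn}
Let $\cS$ be any sector and let $\Lambda\in\fh$.

{\rm(a)} On every solution $\nabla_k\pi_k$ is independent of time. A physical solution, with $A_0=\phi_\Lambda[A]$, satisfies the Yang-Mills equations (\ref{YM}) and the gauge condition $\nabla_k\dot A_k=0$.

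{\rm(b)} Physical solutions correspond one to one with Weyl gauge solutions $W$ of the same regularity and with the same initial data, by
\begin{equation}
A=W^g,\qquad\pi=g\dot Wg^{-1},\qquad \dot g=-g\,\phi_\Lambda[W],\qquad g(0)=1 .
\label{map}
\end{equation}
In particular, all data in $\cS\times L^2$ with $\nabla_k\pi_k=0$ have a solution for all times.

{\rm(c)} On a physical solution the pair $(\fh,\nu)$ is constant, and for $M\in\fh$
\[
Q_M(t)=Q_{M(t)}(0),\qquad M(t)=e^{t\Lambda}Me^{-t\Lambda}.
\]
\end{theorem}

\begin{proof}
(a) The Hamiltonian is invariant under smooth gauge transformations of compact support. So for $\psi\in C_c^\infty$ its derivative vanishes in the direction $\delta A=\nabla\psi$, $\delta\pi=[\pi,\psi]$. On a solution this reads
\[
\ip{\dot\pi}{\nabla\psi}+\ip{\pi}{[\dot A,\psi]}=0 .
\]
The left side is the time derivative of $\ip{\pi}{\nabla\psi}$. The product rule is valid here, because $\nabla\psi$ is continuous in $H^1$ and $C^1$ in $L^2$, with fixed compact support, while $\dot\pi$ is locally bounded in $H^{-1}_\loc$ by (\ref{dH}). On a physical solution we therefore have $C=0$ and $\pi=E$ at all times. Hamilton's equations then give (\ref{YM}) and $P\dot A=\dot A$.

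(b) Let $W$ be a Weyl gauge solution and put $\phi(t)=\phi_\Lambda[W(t)]$. By (\ref{lip}), $\phi-\phi(0)$ is continuous in $L^6$ and $\nabla\phi$ is continuous in $L^2$. By (\ref{second}), $\phi(t)$ is bounded in $H^2(B)$ on bounded time intervals, for each ball $B$. It is thus weakly continuous in $H^2(B)$ and jointly continuous in $(t,x)$. As $H^2(B)$ is a Banach algebra, the equation for $g$ has a unique solution. This solution is $G$-valued and locally Lipschitz in $t$ with values in $H^2(B)$.

The transformed field solves (\ref{YM}), with
\[
A_0=-\dot gg^{-1}=g\phi g^{-1},\qquad \dot A=g\big(\dot W+\nabla(W)\phi\big)g^{-1}\in C(\R,L^2).
\]
So $A$ stays in $\cS$ and has the required regularity. We must check that $A_0$ obeys the right boundary condition. More generally, we claim that
\begin{equation}
g\,\phi_{M(t)}[W]\,g^{-1}=\phi_M[A],\qquad M\in\fh .
\label{rot}
\end{equation}
The left side lies in $\cN_A$. Writing $\phi^0_M=\phi_M[W(0)]$, we have
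\[
\partial_t\big(g\,\phi^0_{M(t)}\,g^{-1}\big)=g\big(\phi^0_{[\Lambda,M(t)]}-[\phi,\phi^0_{M(t)}]\big)g^{-1}.
\]
By (\ref{bracket}) and (\ref{lip}) this is bounded in $L^6$ on bounded time intervals. Hence the left side of (\ref{rot}) differs from $\phi_M^0$ by an element of $L^6$, which proves the claim. For $M=\Lambda$ it gives $A_0=\phi_\Lambda[A]$, so $(A,\pi)$ is a physical solution.

Conversely, given a physical solution, solve $\dot g=-A_0g$ with $g(0)=1$ in the same way. Then $W=A^{g^{-1}}$ is a Weyl gauge solution with $\dot W=g^{-1}\pi g$. The derivative
\[
\partial_t(g^{-1}\phi^0_\Lambda g)=g^{-1}[A_0-\phi_\Lambda^0,\phi^0_\Lambda]g
\]
is locally bounded in $L^6$. So $g^{-1}A_0g=\phi_\Lambda[W]$, and (\ref{map}) holds. Global existence now follows from Section 1.1.

(c) By (\ref{rot}) it suffices to consider a Weyl gauge solution, and to show that its charges are constant. Use (\ref{flux}) with the time-independent field $\sigma=\phi_M^0$. The field equations and the antisymmetry of $F$ give
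\[
\frac{d}{dt}\int d^3x\,(E_\ell,\sigma)\,\partial_\ell\chi_R=-\int d^3x\,(F_{k\ell},\nabla_k\sigma)\,\partial_\ell\chi_R .
\]
The right side is $O(1/R)$ uniformly on bounded time intervals. Hence $Q_M$ is constant.

The algebra $\fh$ is constant because $W$ stays in $\cS$. For $\nu$, form $\Phi_t$ from the fields $\phi_{\Lambda_i}[W(t)]$. The function $f(\Phi_t)$ is continuous in $t$ with values in $L^6$, and its gradient is locally bounded in $L^6$. By (\ref{sob}) it is continuous in the supremum norm. It therefore tends to zero at infinity uniformly on bounded time intervals, and $p(\Phi_t)$ is a homotopy on a fixed large sphere.
\end{proof}

\subsection{Lorentz boosts}

Time translations preserve each sector, but boosts need not. To first order, a boost in the direction $j$ changes $A_k$ at $t=0$ by $x^jE_k$, up to a gauge transformation. We say that the boosts are {\em tangent to the sector} at $(A,E)$ if there are $\xi_j\in H^1_\loc$ with
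\[
x^jE+\nabla\xi_j\in L^2,\qquad j=1,2,3 .
\]
We say that the boundary condition $\Lambda$ {\em survives the boosts} if $\phi_\Lambda$ can be corrected so that the first-order change of $\nabla\phi_\Lambda$ is square integrable. This means that there are $\xi_j\in H^1_\loc$ with
\[
[x^jE,\phi_\Lambda]+\nabla\xi_j\in L^2,\qquad j=1,2,3 .
\]
In neither case is the growth of $\xi_j$ restricted.

\begin{theorem}\label{boost}
Let $A$ be a finite-energy potential, and let $E\in L^2$ satisfy $\nabla_kE_k=0$. If the boosts are tangent to the sector, then $Q_M=0$ for all $M\in\fh$. If $\Lambda\in\fh$ survives the boosts, then $Q_{[\Lambda,M]}=0$ for all $M\in\fh$.
\end{theorem}

\begin{proof}
Put $w=E$ in the first case and $w=[E,\phi_\Lambda]$ in the second. Then $w$ and $\eta_j=x^jw+\nabla\xi_j$ are in $L^2$. By (\ref{kato}), $r^{-1}\partial|\xi_j|$ is square integrable in $r>1$. Hardy's inequality along rays shows that $r^{-2}\xi_j$ is square integrable there too.

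Let $e_j$ be the coordinate unit vectors, and define
\[
v_j=\mathrm{curl}\Big(\frac{\partial_r\chi_R}{2r}\;e_j\times x\Big).
\]
These vector fields are divergence free, are supported in $\Sigma_R$, and are bounded by $cR^{-2}$. Since $\mathrm{curl}(e_j\times x)=2e_j$ and $x^je_j\times x=0$, they satisfy $x^jv_j=\partial\chi_R$. An integration by parts now gives
\[
\int d^3x\,(w_k,\phi_M)\,\partial_k\chi_R
=\int d^3x\,\big[(\eta_{jk},\phi_M)+(\xi_j,\nabla_k\phi_M)\big]v_{jk}.
\]
The first term on the right is $O(R^{-1/2})$. The second is bounded by $c\,\|\nabla\phi_M\|\sum_j\|r^{-2}\xi_j\|_{L^2(\Sigma_R)}$, which tends to zero. By (\ref{flux}) and (\ref{bracket}), the left side tends to $-Q_M$ in the first case and to $-Q_{[\Lambda,M]}$ in the second.
\end{proof}

In particular, if $\fh=\fg$ and all of $\fg$ survives the boosts, then the colour charge vanishes. This is an obstruction of the kind found in Ref.~\cite{TG}, now obtained for all finite-energy data and without expansions or parity conditions. A difficulty in boosting charged Yang-Mills data was already noted in Ref.~\cite{CO}, and the breaking of Lorentz symmetry in charged sectors of quantum electrodynamics \cite{FMS} is analogous.

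The second statement of the theorem is sharp. Let $A$ be smooth and of compact support, and let $E=\nabla\phi_N$ with $N\in\fg$. Outside the support $E=q\,x/(4\pi r^3)+O(r^{-3})$ for some $q\in\fg$, and $Q_M=(q,M)$. Here $(q,N)=\|\nabla\phi_N\|^2$, so $q\ne0$ unless $\phi_N$ is covariantly constant. The theorem requires $[q,\Lambda]=0$. Every such $\Lambda$ does survive, with $\xi_j=0$, because then $[x^jE,\phi_\Lambda]=O(r^{-2})$.

\subsection{Comparison with the Weyl gauge after quantisation}

Ref.~\cite{C99} leaves open whether $H$ and $H_W$ give different quantum theories. On a lattice the form (\ref{H}) gives a short answer. Take a finite connected lattice with a non-empty set of boundary sites. Its configuration space is a product of copies of $G$ with the bi-invariant metric, and $V$ is a smooth gauge invariant function on it. The group $\cG_0$ of gauge transformations that are trivial on the boundary acts freely. Let $P$ be the orthogonal projection normal to its orbits, and let the vector field $Y_\Lambda$ generate the constant gauge transformation $\Lambda$. The lattice version of $\nabla\phi_\Lambda$ is $Z=PY_\Lambda$. We quantise (\ref{H}) with the kinetic term in divergence form:
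\[
\hat H=-\tfrac12\,\mathrm{div}\,P\,\mathrm{grad}+V-iZ,\qquad
\hat H_W=-\tfrac12\,\mathrm{div}\,\mathrm{grad}+V .
\]

The condition $\nabla_k\pi_k=0$ selects the $\cG_0$-invariant wave functions $\Psi$. For these, $P\,\mathrm{grad}\,\Psi=\mathrm{grad}\,\Psi$ and $Z\Psi=Y_\Lambda\Psi$, so that
\begin{equation}
\hat H\Psi=\hat H_W\Psi-iY_\Lambda\Psi .
\label{quantum}
\end{equation}
The term $-iZ$ needs no symmetrisation. Indeed, $\cG_0$ changes $Y_\Lambda$ only by fields tangent to its orbits, so $Z$ and $h=\mathrm{div}\,Z$ are invariant. Then $\int h^2=-\int Zh=-\int Y_\Lambda h=0$.

The two operators on the right of (\ref{quantum}) commute and preserve the invariant functions. The physical spectra of $\hat H$ and $\hat H_W$ therefore agree for $\Lambda=0$, and they agree on colour singlets for every $\Lambda$. In any other colour multiplet the energy is shifted by the weights of the multiplet evaluated on $\Lambda$. This holds for the operator ordering stated above. We make no claim about other orderings or about the continuum limit.

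\begin{thebibliography}{99}

\bibitem{C98a} C. Cronstr\"om, {\em The generalisation of the Coulomb gauge to Yang-Mills theory}, hep-th/9810002.

\bibitem{C98b} C. Cronstr\"om, {\em Canonical structure of Yang-Mills theory}, hep-th/9810003.

\bibitem{C99} C. Cronstr\"om, {\em Canonical structure and boundary conditions in Yang-Mills theory}, hep-th/9906184.

\bibitem{Sal} A. Salmela, {\em Covariant Poisson equation with compact Lie algebras}, math-ph/0211024.

\bibitem{C05} C. Cronstr\"om, {\em On the uniqueness of solutions to gauge covariant Poisson equations with compact Lie algebras}, hep-th/0502102.

\bibitem{CK} P. T. Chru\'sciel and W. Kondracki, Phys. Rev. D {\bf 36} (1987) 1874.

\bibitem{BP} S. G. A. Borsboom and H. B. Posthuma, {\em Global gauge symmetries and spatial asymptotic boundary conditions in Yang-Mills theory}, arXiv:2502.16151.

\bibitem{Bor} S. G. A. Borsboom, {\em Boundaries in the instantaneous formulation of field theories}, arXiv:2606.31265.

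\bibitem{TG} R. Tanzi and D. Giulini, {\em Asymptotic symmetries of Yang-Mills fields in Hamiltonian formulation}, arXiv:2006.07268.

\bibitem{JT} A. Jaffe and C. Taubes, {\em Vortices and Monopoles}, Birkh\"auser, Boston, 1980.

\bibitem{Gro} D. Groisser, Commun. Math. Phys. {\bf 93} (1984) 367.

\bibitem{Fad} D. Fadel, {\em Asymptotics of finite energy monopoles on AC 3-manifolds}, arXiv:2112.00063.

\bibitem{colour} P. Nelson and A. Manohar, Phys. Rev. Lett. {\bf 50} (1983) 943; A. P. Balachandran et al., Phys. Rev. Lett. {\bf 50} (1983) 1553; A. Abouelsaood, Phys. Lett. B {\bf 125} (1983) 467.

\bibitem{ZHR} P.-M. Zhang, P. A. Horv\'athy and J. Rawnsley, {\em Topology, and (in)stability of non-Abelian monopoles}, arXiv:1102.1940.

\bibitem{PSV} C. Parenti, F. Strocchi and G. Velo, Commun. Math. Phys. {\bf 53} (1977) 65.

\bibitem{BV} O. Babelon and C. M. Viallet, Commun. Math. Phys. {\bf 81} (1981) 515.

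\bibitem{KM} S. Klainerman and M. Machedon, {\em Finite energy solutions of the Yang-Mills equations in $\R^{3+1}$}, Ann. of Math. {\bf 142} (1995) 39.

\bibitem{OT} S.-J. Oh and D. Tataru, {\em The hyperbolic Yang-Mills equation for connections in an arbitrary topological class}, arXiv:1709.08604.

\bibitem{Kato} T. Kato, Israel J. Math. {\bf 13} (1972) 135.

\bibitem{JZ} B. Julia and A. Zee, Phys. Rev. D {\bf 11} (1975) 2227.

\bibitem{CO} D. Christodoulou and N. O'Murchadha, Commun. Math. Phys. {\bf 80} (1981) 271.

\bibitem{FMS} J. Fr\"ohlich, G. Morchio and F. Strocchi, Phys. Lett. B {\bf 89} (1979) 61.

\end{thebibliography}

\end{document}
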